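# Third- and Fourth-Order Asymptotics of the Continuous-Time Poisson Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the third-order term of the maximal code size of the continuous-time Poisson channel for every dark current, power constraint and error probability. The term is $\frac12\log T$, unless the dark current is zero and the average power constraint reduces capacity, in which case it is absent. This closes the gap left by Sakai, Tan and Kovačević, and shows that their lower bound fails in the exceptional case. For almost all channel parameters, we also confine the constant term to an explicit interval whose length is Euler's constant, about $0.577$ nats. Finally, we show that in the exceptional case codes from finite geometry can exceed every random code in size by an arbitrarily large constant factor. The exact constant term remains open.

## I. Introduction

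This paper studies how many messages can be sent over the Poisson channel in time $T$ with a fixed error probability. The channel models direct-detection optical communication. Its capacity was found by Kabanov [2] and Davis [3], and Wyner [4] found its error exponent. Sakai, Tan and Kovačević [1] obtained the second-order term, and placed the remainder between $\frac12\log T-O(1)$ and $\log T+O(1)$. To our knowledge, these bounds have not been improved.

More is known in discrete time. Under the usual regularity conditions, the third-order term of a discrete memoryless channel is $\frac12\log n$ in the non-singular case [6], [7], and it can vanish in the singular case [5], [8]. Moulin [9] bounded the constant term within one nat for weakly symmetric channels, and typically within a few nats for others. Taricco [10] recently narrowed the gap for the Gaussian channel to Euler's constant. These results concern a fixed channel and do not cover Wyner's discretization, whose transition probabilities vanish in the limit.

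We find the third-order term in all cases, under both the average and the maximal error criterion, and then study the constant term. The proofs use no discretization. They reduce the problem to two Poisson counts and to the distribution of the duty cycles of the codewords. This distribution matters: the best codes that we find do not have constant weight.

Section II states the results. Sections III, IV and V prove Theorems 1, 2 and 3, respectively. Section VI discusses the methods and what is left open. The longer estimates are in the appendices.

## II. Continuous-Time Poisson Channel and Its Third- and Fourth-Order Asymptotics

Fix a peak power $A>0$, a dark current $\lambda_0\ge0$, and $0<\sigma\le1$. An admissible waveform is a measurable function $\lambda:[0,T]\to[0,A]$ with $\int_0^T\lambda\le\sigma AT$. The output is a Poisson process of intensity $\lambda+\lambda_0$, whose points we call photons.

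**Definition 1.** For $0<\varepsilon<1$, let $M^*_{\rm avg}$ be the largest number of admissible waveforms that can be decoded with average error probability at most $\varepsilon$. Define $M^*_{\max}$ in the same way for the maximal error probability.

Logarithms are natural, and all limits are taken as $T\to\infty$. Let $\Phi$ and $\varphi$ be the standard Gaussian distribution function and density, and let $t=\Phi^{-1}(\varepsilon)$. Put
$$
s=\frac{\lambda_0}{A},\qquad p_0=\frac{(1+s)^{1+s}}{s^s e}-s,\qquad p=\min\{\sigma,p_0\},\qquad \mu=p+s,
$$
$$
a=\log\frac{1+s}{\mu},\qquad b=\log\frac{\mu}{s},\qquad h=a+b,
$$
$$
C=p(1+s)a-(1-p)sb,\qquad V=p(1+s)a^2+(1-p)sb^2 .
$$
When $s=0$, we have $p_0=1/e$, and the products $sb^j$ are read as zero. The capacity is $C^*=AC$ and the dispersion is $V^*=AV$. Define $\rho_T$ by
$$
\log M^*_{\rm avg}=TC^*+\sqrt{TV^*}\,t+\rho_T .
$$
The bounds stated in [1, Theorem 2] are $\frac12\log T-O(1)\le\rho_T\le\log T+O(1)$. Our first result determines $\rho_T$ up to a bounded term.

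**Theorem 1.** *For all $\lambda_0,A,\sigma,\varepsilon$,*
$$
\rho_T=\begin{cases}O(1)&\text{if }\lambda_0=0\text{ and }\sigma<1/e,\\[2pt] \frac12\log T+O(1)&\text{otherwise.}\end{cases}
$$
*The same expansion holds for $\log M^*_{\max}$.*

**Remark 1.** The lower bound of [1] is therefore false when $\lambda_0=0$ and $\sigma<1/e$. The proof of [1, Lemma 7] divides by a variance that vanishes when $\lambda_0=0$. We use no result of [1] below.

To state the next result, let
$$
\kappa=p(1+s)a^3-(1-p)sb^3,\qquad V'=(1+s)a^2-sb^2,\qquad r=\frac{C^2}{\mu V},\qquad \alpha=\log\frac{p_0+s}{\mu}.
$$
Here $r<1$ if $s>0$, and $\alpha>0$ exactly when $\sigma<p_0$.

Let $\ell$ be the span of the log-likelihood ratio. That is, $\ell=a$ if $s=0$. If $s>0$, then $\ell$ is the positive generator of $a\mathbb Z+b\mathbb Z$ when $a/b$ is rational, and $\ell=0$ otherwise. Put
$$
\eta(\ell)=\log\frac{\sinh(\ell/2)}{\ell/2},\qquad \eta(0)=0 .
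$$
We treat two cases.

**Case (a): $\sigma>p_0$.** Put
$$
B=t^2\Big(\frac{\mu V'^2}{8V}-\frac{CV'}{2V}\Big).
$$

**Case (b): $\sigma<p_0$, $s>0$ and $\ell=0$.** Let $\bar\alpha=\min\{\alpha,\ h/(1-e^{-h})-1\}$, and let $d\in[0,h)$ be the unique solution of
$$
d+1-e^{d-h}=\frac{h}{1+\bar\alpha}.\tag{1}
$$
Let $f$ be the $h$-periodic function given by
$$
f(v)=c_0\exp\big(-\bar\alpha v+(1+\bar\alpha)(v-d)^+\big),\qquad 0<v\le h,\tag{2}
$$
where $c_0$ makes the mean of $f$ equal to one. Put
$$
B=\tfrac12\log(1-r)-\tfrac r2(t^2-1)-\bar\alpha-\log c_0 .
$$

**Theorem 2.** *In Cases (a) and (b), let*
$$
K^*=\frac12\log(2\pi V^*)+\frac{t^2}{2}+\frac{\kappa}{6V}(t^2-1)+B .
$$
*Then, with $\gamma_{\rm E}=0.5772\ldots$ denoting Euler's constant,*
$$
K^*-\gamma_{\rm E}-o(1)\ \le\ \rho_T-\tfrac12\log T\ \le\ K^*+\eta(\ell)+o(1).
$$

The span $\ell$ is almost always zero. In Case (a) with $s>0$, we have $a/h=1/h-s$, so $\ell=0$ for all but countably many $s$. For fixed $s>0$ and $\sigma<p_0$, the ratio $a/b$ is strictly monotone in $\sigma$, so $\ell=0$ for all but countably many $\sigma$.

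**Example 1.** If $\lambda_0=0$ and $\sigma>1/e$, then $\ell=1$ and
$$
\log M^*_{\rm avg}=\frac{AT}{e}+t\sqrt{\frac{AT}{e}}+\frac12\log\frac{2\pi AT}{e}+\frac{7t^2-4}{24}+\Delta_T,
$$
where $-0.578\le\Delta_T\le0.042$ for all large $T$.

It is natural to ask whether random coding always attains the constant term. It does not. For $\lambda_0=0$ and $\sigma<1/e$, let $N$ be Poisson with mean $\sigma AT$. Define the integer $n_T$ and the number $\chi_T\in(0,1]$ by
$$
1-\varepsilon=\mathbb P\{N>n_T\}+\chi_T\,\mathbb P\{N=n_T\}.\tag{3}
$$
By continuity, $\chi_T$ takes each value in $(0,1)$ for arbitrarily large $T$.

**Theorem 3.** *Let $\lambda_0=0$ and $\sigma=1/q$, where $q\ge3$ is a prime power. Let $T\to\infty$ so that $\chi_T\to\chi$, where $0<\chi<1-q/(q-1)^2$. Then*
$$
\frac{q}{(q-1)\chi+q/(q-1)}-o(1)\ \le\ \frac{M^*_{\rm avg}}{q^{n_T}}\ \le\ \frac{q}{(q-e)\chi}+o(1).
$$
*Suppose, on the other hand, that $M$ waveforms drawn independently from any one distribution on admissible waveforms have mean error probability at most $\varepsilon$. Then $M/q^{n_T}\le\Lambda+o(1)$, where $\Lambda>0$ solves*
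$$
\chi\Lambda=1-e^{-\Lambda}+\frac{e}{q-e}.
$$

As $q\to\infty$, both bounds on $M^*_{\rm avg}/q^{n_T}$ tend to $1/\chi$, while $\Lambda$ tends to the positive root of $\chi\Lambda=1-e^{-\Lambda}$. For $\chi=1/2$, these limits are $2$ and $1.59\ldots$. Their ratio is unbounded as $\chi\to1$.

## III. Proof of Theorem 1

### A. Notations

By rescaling time, we assume $A=1$. The letter $c$ denotes positive constants that do not depend on $T$ or on the codeword, and may change from line to line. Write
$$
\Gamma_T=TC+\sqrt{TV}\,t .
$$

An *on–off code* is a family of sets $S_1,\dots,S_M$ in a measure space of total mass $T$. Under message $m$, the output is a Poisson process of intensity $s+\mathbf 1_{S_m}$. The *duty cycle* of a set $S$ is $x=|S|/T$, and it must be at most $\sigma$.

It suffices to prove converses for on–off codes. Indeed, replace each waveform $\lambda$ by the set $\{(v,z)\in[0,T]\times[0,1]:z\le\lambda(v)\}$. Projecting the new output onto the time axis gives the original output. Our achievability proofs use subsets of $[0,T]$ itself.

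Fix a set of duty cycle $x$, and let $\mathbb P_x$ be its output law. Let $N_1$ and $N_0$ count the photons inside and outside the set, and let $N=N_0+N_1$. Under $\mathbb P_x$, the counts $N_1$ and $N_0$ are independent Poisson variables with means $x(1+s)T$ and $(1-x)sT$. Put
$$
y=(p-x)T,\qquad u=(x-p)\sqrt T,\qquad \xi_n=\frac{n-\mu T}{\sqrt T},\qquad \xi=\xi_N .
$$
Note that $\alpha y\ge0$ whenever $x\le\sigma$.

Let $\mathbb Q$ be the Poisson law of constant intensity $\mu$, and let $Q(n)=\mathbb Q\{N=n\}$. The log-likelihood ratio of $\mathbb P_x$ with respect to $\mathbb Q$ is
$$
\iota=aN_1-bN_0+y .
$$
For $s=0$, this means that $\iota=aN+y$ if $N_0=0$, and $\iota=-\infty$ otherwise. Since $\alpha=(1+s)a+sb-1$,
$$
\mathbb E_x\iota=TC-\alpha y,\qquad \operatorname{Var}_x\iota=TV+V'u\sqrt T,\qquad \mathbb E_x\xi=u.\tag{4}
$$

Let $E$ be a standard exponential variable, independent of everything else. Define
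$$
G_x(n,w)=\mathbb Q\{\iota\ge w\mid N=n\},\qquad D_x(n,w)=\mathbb E_x\big[e^{w-\iota}\mathbf 1\{\iota\ge w,\ N=n\}\big].
$$
Then $D_x$ is the density of $(N,\iota-E)$ under $\mathbb P_x$. A change of measure gives
$$
D_x(n,w)=Q(n)\,e^w\,G_x(n,w).\tag{5}
$$
For a distribution $\pi$ of duty cycles, $\mathbb P_\pi$, $G_\pi$ and $D_\pi$ denote the averages over $x\sim\pi$.

**Lemma 1.**

*(i) Let $X$ be an affine function of $(N_0,N_1)$ with bounded linear coefficients and with standard deviation $\varsigma$. Uniformly in $x$, and in $\varepsilon'$ in a compact subinterval of $(0,1)$,*
$$
\mathbb P_x\{X\le \mathbb E_xX+\varsigma\Phi^{-1}(\varepsilon')-c\}\le\varepsilon'\le\mathbb P_x\{X\le \mathbb E_xX+\varsigma\Phi^{-1}(\varepsilon')+c\}.
$$

*(ii) Let $u$ be bounded, let $c'>0$, and let $X$ be integrable and independent of the counts. There is a bounded function $\epsilon(L)$, tending to zero as $L\to\infty$, such that for all $w$ and all $L\ge0$,*
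$$
\mathbb P_x\big\{|\iota-w|\le c'(1+\xi^2)+|X|,\ \ |\xi|+|X|\ge L\big\}\le\epsilon(L)\,T^{-1/2}.
$$

*(iii) For all $n$, we have $Q(n)\ge T^{-1/2}e^{-c(1+\xi_n^2)}$. If $s>0$ and $u$ is bounded, then $D_x(n,w)\le c/T$ for all $n$ and $w$.*

*Proof.* See Appendix A. ∎

### B. Non-Asymptotic Bounds

Let $\iota_m$ be the log-likelihood ratio of $S_m$. The success probability $P_{\rm c}$ of maximum-likelihood decoding satisfies
$$
MP_{\rm c}=\mathbb E_{\mathbb Q}\max_m e^{\iota_m}=\sum_nQ(n)\int e^w\,\mathbb Q\big\{\max_m\iota_m\ge w\mid N=n\big\}\,dw.\tag{6}
$$
The next lemma is a form of the minimax meta-converse [5], [11].

**Lemma 2.** *For a measurable set $\mathcal A$ of pairs $(n,w)$, put $\|\mathcal A\|=\sum_nQ(n)\int e^w\mathbf 1_{\mathcal A}(n,w)\,dw$. Every code of size $M$ with average error probability at most $\varepsilon$ satisfies*
$$
\varepsilon\ge\inf_{0\le x\le\sigma}\mathbb P_x\{(N,\iota-E)\in\mathcal A\}-\frac{\|\mathcal A\|}{M}.
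$$

*Proof.* In (6), bound the conditional probability by $1$ on $\mathcal A$, and by $\sum_mG_{x_m}(n,w)$ outside $\mathcal A$. Then apply (5). ∎

For achievability, we use a variant of Wyner's construction [4]. Given duty cycles $x_1,\dots,x_M$, divide $[0,T]$ into intervals indexed by $z\in\{0,1\}^M$, of lengths $T\prod_mx_m^{z_m}(1-x_m)^{1-z_m}$. Let $S_m$ be the union of the intervals with $z_m=1$. These sets are independent under the uniform distribution on $[0,T]$, so we call this the *independent code*.

Let $R=\log(E'/U)$, where $E'$ is standard exponential and $U$ is uniform on $(0,1)$, both independent of everything else. Then $\mathbb ER=1-\gamma_{\rm E}$.

**Lemma 3.**

*(i) In the independent code, the error probability of message $m$ is at most*
$$
\mathbb E_{x_m}\min\Big\{1,\sum_{j\ne m}G_{x_j}(N,\iota)\Big\}.
$$

*(ii) For every distribution $\pi$ on $[0,\sigma]$, some code of size $M$ has average error probability at most*
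$$
\mathbb P_\pi\big\{\log\big(MG_\pi(N,\iota-E)\big)\ge R\big\}.
$$

*Proof.* Given $N$, the photons are i.i.d. Under message $m$, their membership in $S_j$, for $j\neq m$, is independent of their membership in $S_m$ and has the same law as under $\mathbb Q$. The union bound gives (i).

For (ii), draw the duty cycles independently from $\pi$. The mean of the conditional probability in (6) is then $1-(1-G_\pi(n,w))^M$. By (5), the mean success probability is at least $\mathbb E_\pi[(1-e^{-Z})/Z]$, where $Z=MG_\pi(N,\iota-E)$. Finally, $(1-e^{-z})/z=\mathbb P\{R>\log z\}$. ∎

Part (i) is the random coding union bound [5]. Part (ii) expresses the exact random coding error through the pairwise error probability; see [12] for this approach, and [13] for a related formula for another Poisson channel.

### C. Proof of Converse Part of Theorem 1

Put $\theta=1+|tV'|/\sqrt V$.

**Lemma 4.** *There is a constant $c$ such that for each $\zeta>0$, all large $T$, and all $x\in[0,\sigma]$,*
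$$
\mathbb P_x\big\{\iota\le\Gamma_T+\theta|\xi|-|u|-\alpha y+c(1+\zeta)\big\}\ge\varepsilon+\zeta T^{-1/2}.
$$

*Proof.* Let $X=\iota-\theta\operatorname{sgn}(u)\,\xi$. By (4), its mean is $TC-\alpha y-\theta|u|$, and its standard deviation $\varsigma$ satisfies
$$
|\varsigma-\sqrt{TV}|\le\frac{|V'u|}{\sqrt V}+\theta\sqrt{1+s}.
$$
Apply Lemma 1(i) with $\varepsilon'=\varepsilon+\zeta T^{-1/2}$. Since $\varsigma=O(\sqrt T)$, we get
$$
\mathbb P_x\{X\le\Gamma_T-|u|-\alpha y+c(1+\zeta)\}\ge\varepsilon' .
$$
The claim follows because $\iota\le X+\theta|\xi|$. ∎

Take $\zeta=1$ and $\mathcal A=\{w\le\Gamma_T+\theta|\xi_n|+2c\}$, with $c$ from Lemma 4. Since $\mathbb E_{\mathbb Q}e^{\theta|\xi|}$ is bounded, $\|\mathcal A\|=O(e^{\Gamma_T})$. Lemmas 2 and 4 give $T^{-1/2}\le\|\mathcal A\|/M$. Hence $\rho_T\le\frac12\log T+O(1)$ for all parameters.

The exceptional case needs a different set $\mathcal A$.

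**Lemma 5.** *Let $s=0$ and $\sigma<1/e$, so that $p=\sigma$ and $a>1$. Fix $1<\beta<a$, and let $n_0=pT+t\sqrt{pT}+O(1)$ be an integer. Every code of size $M$ with average error probability at most $\varepsilon$ satisfies*
$$
1-\varepsilon\le\mathbb Q\{N>n_0\}+Q(n_0)\Big(\frac{p^{-n_0}}{M}\cdot\frac{1+o(1)}{1-pe^\beta}+o(1)\Big).\tag{7}
$$

*Proof.* Take $\mathcal A=\{n\le n_0,\ w\le an+\beta(n_0-n)\}$. The ratio $Q(n_0-j)/Q(n_0)$ is uniformly bounded, and tends to one for each fixed $j$. Therefore
$$
\|\mathcal A\|=p^{-n_0}\sum_{j\ge0}Q(n_0-j)(pe^\beta)^j=Q(n_0)\,p^{-n_0}\,\frac{1+o(1)}{1-pe^\beta}.\tag{8}
$$
Under $\mathbb P_x$, the count $N$ is Poisson with mean $pT-y$, where $y\ge0$. Moreover,
$$
\mathbb P_x\{(N,\iota-E)\in\mathcal A\}=\mathbb P_x\{N\le n_0\}-\sum_{j\ge0}\mathbb P_x\{N=n_0-j\}\,(1-e^{\beta j-y})^+ .\tag{9}
$$
By Lemma 2, it suffices to show that (9) is at least $\mathbb Q\{N\le n_0\}-o(Q(n_0))$, uniformly in $y$.

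First let $y\le L$, for a fixed $L$. The derivative of $\mathbb P_x\{N\le n_0\}$ in $y$ is $\mathbb P_x\{N=n_0\}$. Hence
$$
\mathbb P_x\{N\le n_0\}=\mathbb Q\{N\le n_0\}+(y+o(1))\,Q(n_0).
$$
The sum in (9) is at most $(y+o(1))Q(n_0)$, because
$$
\sum_{j\ge0}(1-e^{\beta j-y})^+\le\sum_{j\ge0}\min\{1,(y-j)^+\}=y .
$$

Now let $y>L$. Then (9) is at least $\mathbb P_x\{N\le n_0-y/\beta\}$. Apply Lemma 1(i) with $\varepsilon'=\mathbb Q\{N\le n_0\}$, which equals $\varepsilon+O(T^{-1/2})$. This gives
$$
\mathbb P_x\big\{N\le n_0-y+|t|y/\sqrt{pT}+c\big\}\ge\varepsilon' .
$$
Since $\beta>1$, this threshold is below $n_0-y/\beta$ when $L$ and $T$ are large. ∎

By Lemma 1(i), $n_T=pT+t\sqrt{pT}+O(1)$. Take $n_0=n_T+1$ in (7). By (3), $1-\varepsilon\ge\mathbb Q\{N>n_0\}+Q(n_0)$, and so $M\le cp^{-n_T}$. Since $an_T=\Gamma_T+O(1)$, we obtain $\rho_T\le O(1)$ in the exceptional case.

### D. Proof of Achievability Part of Theorem 1

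We bound the error probability of each message by Lemma 3(i). This proves the result for $M^*_{\max}$, and hence for $M^*_{\rm avg}$. We use the identity $\min\{1,e^{z}\}=\mathbb P\{z+E\ge0\}$. Below, $k$ is a large constant on which $c$ does not depend.

**1) When $s>0$.** Let all duty cycles equal $p$, and let $M=\lfloor\sqrt T\,e^{\Gamma_T-k}\rfloor$. By (5) and Lemma 1(iii),
$$
G_p(n,w)\le T^{-1/2}e^{-w+c(1+\xi_n^2)}.\tag{10}
$$
By Lemma 1(ii), each error probability is therefore at most
$$
\mathbb P_p\{\iota\le\Gamma_T-k+c(1+\xi^2)+E\}\le\mathbb P_p\{\iota\le\Gamma_T-k\}+cT^{-1/2}.
$$
By Lemma 1(i), this is at most $\varepsilon$ when $k$ is large.

**2) When $s=0$ and $\sigma<1/e$.** Let all duty cycles equal $p$, and let $M=\lfloor e^{\Gamma_T-k}\rfloor$. Here $G_p(N,\iota)=p^N=e^{-\iota}$. Each error probability is at most $\mathbb P_p\{\iota\le\Gamma_T-k+E\}$, and we conclude as before.

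**3) When $s=0$ and $\sigma\ge1/e$.** Here $p=1/e$. Let $M=\lfloor\sqrt T\,e^{\Gamma_T-k}\rfloor$, and take the distinct duty cycles
$$
x_m=p-\frac{m}{M\sqrt T},\qquad m=1,\dots,M .
$$
A codeword competes with message $m$ only if it contains all the photons and has a smaller duty cycle. Thus, when $N\ge pT/2$,
$$
\sum_{j\ne m}G_{x_j}(N,\iota)=\sum_{j>m}x_j^N\le M\sqrt T\int_0^{x_m}z^N\,dz\le\frac{2M}{\sqrt T}\,x_m^N .
$$
The event $N<pT/2$ has probability $O(1/T)$.

Let $X=N\log(1/x_m)$. Since $x\log(1/x)$ is stationary at $x=1/e$, the mean of $X$ is $TC+O(1)$. Its standard deviation is $\sqrt{TV}+O(1)$. Both estimates are uniform in $m$. The atoms of $N$ are $O(T^{-1/2})$, so the error probability is at most
$$
\mathbb P_{x_m}\{X\le\Gamma_T-k+\log2+E\}+O(1/T)\le\mathbb P_{x_m}\{X\le\Gamma_T-k\}+cT^{-1/2}.
$$
By Lemma 1(i), this is at most $\varepsilon$ when $k$ is large. This completes the proof of Theorem 1. ∎

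## IV. Proof of Theorem 2

### A. Notations and Local Expansions

Put
$$
\tau_T=\frac{\varphi(t)}{\sqrt{TV}},\qquad \omega=\frac{tV'}{2\sqrt V},\qquad m_0=\frac{Ct}{\sqrt V},\qquad k^*=B+\frac{\kappa(t^2-1)}{6V}.
$$
Theorem 2 says that $\log M^*_{\rm avg}-\Gamma_T+\log\tau_T$ lies between $k^*-\gamma_{\rm E}-o(1)$ and $k^*+\eta(\ell)+o(1)$.

Let $g$ be the $\mathcal N(0,\mu)$ density. Let $Z_u\sim\mathcal N(u+m_0,\mu(1-r))$. It has a density $g_u$ when $s>0$, and is constant when $s=0$. Let $\Sigma(v)=\ell/2-(v\bmod\ell)$ if $\ell>0$, and let $\Sigma=0$ if $\ell=0$.

**Lemma 6.** *Assume Case (a) or (b). Let $\psi$ be continuous with $|\psi(z)|\le c(1+z^2)$. Let $X$ be independent of the counts and of $Z_u$. If $\ell>0$, assume that $X$ has a fixed density and a finite mean. If $\ell=0$, allow $X$ to depend on $x$, provided that $|X|$ is dominated by a fixed integrable variable. Put $W=\psi(Z_u)+X$. Then, uniformly for bounded $|u|+\alpha y$,*
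$$
\mathbb P_x\{\iota\le\Gamma_T+\psi(\xi)+X\}=\varepsilon+\tau_T\Big(\mathbb E\big[W+\Sigma(\Gamma_T-y+W)\big]+\alpha y-\omega u-\frac{\kappa(t^2-1)}{6V}+o(1)\Big).
$$

*Proof.* See Appendix B. ∎

We now fix two functions $\psi$ and $f$, which serve in both parts of the proof.

- In Case (a), let $\psi(z)=\omega z-\omega^2\mu/2$ and $f\equiv1$. Every factor $f(\cdot)$ below is then read as $1$, also when $s=0$.
- In Case (b), let $\psi=\log(g_0/g)$, and let $f$ be given by (2).

In both cases, $\int e^\psi g=1$ and $\log f$ is bounded. Define
$$
H(u,y)=\mathbb E\psi(Z_u)+\mathbb E\log f(y-E)+\alpha y-\omega u .
$$
For $s>0$, also define the periodic function
$$
J(v)=\frac{h\,e^{-(v\bmod h)}}{1-e^{-h}},
$$
which has mean one.

**Lemma 7.** *In Case (a), $H\equiv-B$. In Case (b), $H(0,y)\ge-B$ for all $y\ge0$, with equality for $y\in[0,d]$. Moreover, in Case (b) there is a probability distribution $\pi_0$ on $[0,d]$ such that $f(v)=\int J(y-v)\,\pi_0(dy)$.*

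*Proof.* See Appendix C. ∎

In Case (b), a bound on $\alpha y$ forces $u\to0$. There we may therefore replace $H(u,y)$ by $H(0,y)+o(1)$.

### B. Proof of Converse Part of Theorem 2

Fix $k>k^*+\eta(\ell)$. Suppose that codes with $\log M\ge\Gamma_T-\log\tau_T+k$ and average error probability at most $\varepsilon$ exist for arbitrarily large $T$. For small $\delta>0$, put
$$
\psi_\delta(z)=\log\big(e^{\psi(z)}+\delta e^{\theta|z|}\big),\qquad \mathcal A=\big\{w\le\Gamma_T+k+\psi_\delta(\xi_n)+\log f(w+bn)\big\}.
$$

We first bound $\|\mathcal A\|$. Let $F(z)=\int e^v\mathbf 1\{v\le\log f(v+z)\}\,dv$. Then
$$
\frac{\|\mathcal A\|}{M}\le\tau_T\,\mathbb E_{\mathbb Q}\Big[e^{\psi_\delta(\xi)}\,F\big(\Gamma_T+k+\psi_\delta(\xi)+bN\big)\Big].
$$
In Case (a), $F\equiv1$.

In Case (b), $F$ is bounded and $h$-periodic, and it has mean one by Fubini's theorem. It is Riemann integrable, because $e^zF(z)$ is nondecreasing. Since $b/h$ is irrational, Weyl's theorem shows that the average of $F(z+bn)$ over a long run of consecutive $n$ tends to one, uniformly in $z$. On such a run of fixed length, with $\xi_n$ bounded, $Q(n)$ and $\psi_\delta(\xi_n)$ are asymptotically constant.

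In both cases, $e^{\psi_\delta(\xi)}$ is uniformly integrable under $\mathbb Q$. Hence
$$
\frac{\|\mathcal A\|}{M}\le\tau_T\Big(\int e^{\psi_\delta}g+o(1)\Big)\le\tau_T\big(1+c\delta+o(1)\big).\tag{11}
$$

Next we bound the probability in Lemma 2. For $s>0$, we have $\iota+bN\equiv y\pmod h$. So in both cases the event $(N,\iota-E)\in\mathcal A$ is
$$
\iota\le\Gamma_T+k+\psi_\delta(\xi)+E+\log f(y-E).\tag{12}
$$
We have $\psi_\delta(z)\ge\theta|z|+\log\delta$. By Lemma 4, there is an $L$ such that (12) has probability at least $\varepsilon+2\tau_T$ whenever $|u|+\alpha y>L$.

For $|u|+\alpha y\le L$, we use $\psi_\delta\ge\psi$ and apply Lemma 6. To handle $\Sigma$ when $\ell>0$, let $z$ be the distance from a real number $v$ up to the next multiple of $\ell$. Then
$$
\mathbb E[E+\Sigma(v+E)]=z-\frac\ell2+\frac{\ell e^{-z}}{1-e^{-\ell}}\ge1-\eta(\ell),
$$
where the inequality follows by minimizing over $z$. Lemmas 6 and 7 now show that (12) has probability at least
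$$
\varepsilon+\tau_T\big(k-k^*+1-\eta(\ell)-o(1)\big).
$$

Combining these bounds with (11) in Lemma 2 gives
$$
\min\{2,\ k-k^*+1-\eta(\ell)\}\le1+c\delta .
$$
This is false for small $\delta$, which proves the converse part. ∎

### C. Proof of Achievability Part of Theorem 2

Fix $\delta>0$, and choose the distribution $\pi$ of the duty cycles as follows.

- In Case (a), let $u$ have the law $\mathcal N(\omega\mu-m_0,\mu r)$, conditioned on a fixed bounded interval of probability at least $1/(1+\delta)$.
- In Case (b), let $y$ have the law $\pi_0$.

In both cases, $\pi$ is supported on $[0,\sigma]$ for large $T$.

**Lemma 8.** *The bound (10) holds with $G_\pi$ in place of $G_p$. Moreover, uniformly for bounded $\xi_n$ and $w-\Gamma_T$,*
$$
G_\pi(n,w)\le(1+\delta+o(1))\,\tau_T\,e^{-w+\psi(\xi_n)}f(w+bn).
$$

*Proof.* See Appendix D. ∎

Fix $k<k^*-\gamma_{\rm E}$, and let $M=\lfloor e^{\Gamma_T+k}/\tau_T\rfloor$. Let $\mathcal E$ be the event in Lemma 3(ii). Let $\mathcal E'$ be the event
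$$
\iota\le\Gamma_T+k+2\delta+\psi(\xi)+E+\log f(y-E)-R .
$$

By the first part of Lemma 8 and the definition of $\mathcal E'$, on $\mathcal E\setminus\mathcal E'$ we have
$$
|\iota-\Gamma_T|\le c(1+\xi^2)+E+|R| .
$$
If also $|\xi|+E+|R|\le L$, then the second part of Lemma 8 applies. For large $T$, it shows that $\mathcal E$ implies $\mathcal E'$. Thus $\mathcal E\setminus\mathcal E'$ forces $|\xi|+E+|R|>L$. Since $L$ is arbitrary, Lemma 1(ii) gives $\mathbb P_\pi(\mathcal E\setminus\mathcal E')=o(\tau_T)$.

Apply Lemma 6 to $\mathcal E'$ and average over $\pi$. The term in $\Sigma$ can be nonzero only in Case (a). There it is a periodic function of mean zero, evaluated at $(\sqrt T+\omega)u$ plus a constant. Since $u$ has a fixed density, its average tends to zero. By Lemma 7 and the identity $\mathbb E[E-R]=\gamma_{\rm E}$,
$$
\mathbb P_\pi(\mathcal E)\le\varepsilon+\tau_T\big(k+2\delta+\gamma_{\rm E}-k^*+o(1)\big).
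$$
For small $\delta$ and large $T$, this is less than $\varepsilon$. Lemma 3(ii) completes the proof of Theorem 2. ∎

## V. Proof of Theorem 3

### A. Proof of Converse Parts

Here $p=1/q$. Take $n_0=n_T$ in (7), use (3), and let $\beta\downarrow1$. This gives the upper bound on $M^*_{\rm avg}$.

For a random code, we improve the term $j=0$ of (8). That term came from bounding the conditional probability in (6) by one when $n=n_0$. The probability in question is at most the probability that some $S_m$ contains all $n_0$ photons.

Given the photons, these $M$ events are independent and have a common probability. Its mean is at most $p^{n_0}$. By Jensen's inequality, their union has mean probability at most $1-(1-p^{n_0})^M$.

Put $\Lambda_T=M/q^{n_T}$, which we may assume is bounded away from zero. Repeating the proof of (7) with this improvement gives
$$
\chi\le\frac{1}{\Lambda_T}\Big(1-e^{-\Lambda_T}+\frac{pe^\beta}{1-pe^\beta}\Big)+o(1).
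$$
The main term on the right decreases in $\Lambda_T$. Letting $\beta\downarrow1$ gives $\limsup\Lambda_T\le\Lambda$. ∎

### B. Proof of Achievability Part

We use the classical coverings by hyperplanes; see [14]. Let $\Lambda_-$ denote the lower bound on $M^*_{\rm avg}/q^{n_T}$ claimed in the theorem. The hypothesis on $\chi$ gives $q/(q-1)<\Lambda_-<q^2/(q-1)$. Fix $\Lambda'$ with $q/(q-1)<\Lambda'<\Lambda_-$, and let $M=\lfloor\Lambda'q^{n_T}\rfloor$.

Divide $[0,T]$ into equal slots indexed by $\mathbb F_q^{n_T+2}$. Each linear hyperplane defines a set of duty cycle $1/q$. Fix a subspace $\mathcal U$ of dimension $n_T+1$. Choose $M$ distinct hyperplanes, including all those whose normal vector lies in $\mathcal U$. This is possible for large $T$, because
$$
\frac{q^{n_T+1}-1}{q-1}\le M\le\frac{q^{n_T+2}-1}{q-1}.
$$

The law of $N$ is the same for all messages, so we condition on $N=n$.

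- Let $n\le n_T$. Any $n$ slots are orthogonal to a nonzero vector of $\mathcal U$, and so lie in some codeword. By (6), the success probability is exactly $q^n/M$.
- Let $n>n_T$. Decoding succeeds if the occupied slots span the transmitted hyperplane, which has dimension $n_T+1$. By a union bound over its subspaces of codimension one, they fail to do so with probability at most $q^{n_T+1-n}/(q-1)$.

Summing over $n$, we obtain
$$
P_{\rm c}\ge\mathbb Q\{N>n_T\}+Q(n_T)\Big(\frac{q}{(q-1)\Lambda'}-\frac{q}{(q-1)^2}-o(1)\Big).
$$
Since $\Lambda'<\Lambda_-$, the bracket exceeds $\chi_T$ for large $T$. By (3), $P_{\rm c}\ge1-\varepsilon$. ∎

## VI. Concluding Remarks

We have determined $\log M^*_{\rm avg}$ and $\log M^*_{\max}$ up to a bounded term for all parameters. We have not determined the constant term. Theorem 2 leaves an interval of length $\gamma_{\rm E}+\eta(\ell)$, and it does not cover the boundary $\sigma=p_0$ or the parameters with $\sigma<p_0$ and $\ell>0$.

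### A. Technical Contributions in Proving Converse Parts

The converse in [1] uses a mixture of output distributions whose normalization is of order $\sqrt T$, and this costs an extra $\frac12\log T$. Lemma 2 instead lets the threshold depend on the photon count. The single term $\theta|\xi|$ then controls all duty cycles at a bounded cost.

In Case (a), the linear function $\psi$ corresponds to shifting the auxiliary intensity by order $T^{-1/2}$. The constant $K^*$ is then the Poisson analogue of Moulin's upper constant [9]. In Case (b), we also need the periodic function $f$, because $\iota$ lies on a lattice once $N$ is given.

### B. Technical Contributions in Proving Achievability Parts

Spreading the duty cycles breaks ties between codewords. When $\sigma>p_0$, a spread of order $T^{-1/2}$ has a bounded cost. Without dark current, this spread supplies the whole term $\frac12\log T$. When $\sigma<p_0$, lowering $|S_m|$ by $y$ costs $\alpha y$ nats, so only a bounded spread in $y$ is useful. This explains the two regimes of Theorem 1.

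The gap $\gamma_{\rm E}$ is the mean of $E-R$. It is the same gap that separates random spherical codes from the cone-packing bound in [10]. We expect the lower bound of Theorem 2 to be exact when $\lambda_0>0$ and $\ell=0$, but we have no proof. By Theorem 3, random coding is not optimal at this order for all parameters.

## Appendix A: Proof of Lemma 1

**(i)** Split each Poisson count into many independent pieces and apply the Berry–Esseen theorem [15, Ch. XVI.5]. The distribution function of $(X-\mathbb E_xX)/\varsigma$ is then within $c/\varsigma$ of $\Phi$. When $\varsigma$ exceeds a large constant, a bounded shift of $X$ compensates for this error, because $\varphi$ is bounded below on compact sets. When $\varsigma$ is bounded, Chebyshev's inequality gives the claim.

**(ii) and (iii)** Let $P_\nu$ be the Poisson mass function with mean $\nu$, where $\nu$ is of order $T$. Its maximum is $O(T^{-1/2})$. Use the identity $P_\nu(j)=P_{\nu e^z}(j)\,e^{-zj+\nu(e^z-1)}$ with $z=\pm T^{-1/2}$. This gives
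$$
P_\nu(j)\le cT^{-1/2}e^{-|j-\nu|/\sqrt T}.
$$

Let $s>0$, and let $u$ be bounded. Given $N=n$, the values of $\iota$ are spaced $h$ apart. Hence
$$
\mathbb P_x\{w\le\iota\le w+1,\ N=n\}\le cT^{-1}e^{-|\xi_n|}.\tag{13}
$$
Summing over unit intervals with exponential weights gives $D_x\le c/T$. Summing over $n$ gives, for all integers $j$,
$$
\mathbb P_x\{w\le\iota\le w+1,\ j\le\xi\le j+1\}\le cT^{-1/2}e^{-|j|}.
$$
This last bound also holds for $s=0$, since the event then contains boundedly many values of $N$. Conditioning on $X$ and summing over $j$ proves (ii).

Finally, Stirling's bound and the inequality $n\log(n/\nu)-n+\nu\le(n-\nu)^2/\nu$ give
$$
Q(n)\ge e^{-1}(n+1)^{-1/2}e^{-\xi_n^2/\mu}.
$$
This implies the lower bound in (iii). ∎

## Appendix B: Proof of Lemma 6

We use Esseen's expansion [15, Ch. XVI.4, Theorems 1 and 2]. Consider a sum of $n$ i.i.d. variables with finite third moments, and let the sum have variance $\varsigma^2$ and third cumulant $\kappa_3$. Its standardized distribution function is
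$$
\Phi(z)-\frac{\kappa_3}{6\varsigma^3}(z^2-1)\varphi(z)+o(n^{-1/2}).
$$
This holds uniformly in $z$ in the nonlattice case, and uniformly at the midpoints of the lattice otherwise.

The characteristic function of $\iota-y$ at $\zeta$ is
$$
\exp\big\{Tx(1+s)(e^{ia\zeta}-1)+T(1-x)s(e^{-ib\zeta}-1)\big\}.
$$
The proof of Esseen's expansion uses two properties of this function. One is its Taylor expansion at zero. The other is its exponential decay in $T$ on compact sets that avoid $\{0\}$ if $\ell=0$, or $(2\pi/\ell)\mathbb Z$ if $\ell>0$. Both hold uniformly for $x$ near $p$ and for real $T$, so the expansion is uniform too.

The third cumulant of $\iota$ is $T(\kappa+o(1))$. By (4), its standard deviation is $\sqrt{TV}+V'u/(2\sqrt V)+o(1)$. Therefore, uniformly for bounded $v$,
$$
\mathbb P_x\{\iota\le\Gamma_T+v\}=\varepsilon+\tau_T\Big(v+\Sigma(\Gamma_T-y+v)+\alpha y-\omega u-\frac{\kappa(t^2-1)}{6V}+o(1)\Big).\tag{14}
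$$

Let $s>0$. The covariance matrix of $(\iota,N)$, divided by $T$, tends to the matrix with diagonal entries $V,\mu$ and off-diagonal entry $C$. The map $(N_1,N_0)\mapsto(\iota,N)$ has determinant $h$. Apply Stirling's formula to $N_1$ and $N_0$. For $w\in y-bn+h\mathbb Z$, with $\xi_n$ and $w-\Gamma_T$ bounded, it gives
$$
\mathbb P_x\{N=n,\ \iota=w\}=h\,\tau_TT^{-1/2}\big(g_u(\xi_n)+o(1)\big).\tag{15}
$$

The sequence $bn\bmod h$ is equidistributed on the circle if $\ell=0$, and on the multiples of $\ell$ if $\ell>0$. Sum (15) over $n$. For every bounded interval $I$, and uniformly for bounded $v$, we obtain
$$
\begin{aligned}
&\mathbb P_x\{\iota\le\Gamma_T+v,\ \xi\in I\}-\mathbb P_x\{\iota\le\Gamma_T,\ \xi\in I\}\\
&\qquad=\tau_T\Big(\mathbb P\{Z_u\in I\}\big(v+\Sigma(\Gamma_T-y+v)-\Sigma(\Gamma_T-y)\big)+o(1)\Big).
\end{aligned}\tag{16}
$$

Now consider the difference between the probability in the lemma and $\mathbb P_x\{\iota\le\Gamma_T\}$. By Lemma 1(ii), the contribution of $|\xi|+|X|>L$ to this difference is at most $c\,\epsilon(L)\tau_T$.

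Partition $[-L,L]$ into short intervals. On each, bound $\psi$ by its minimum and its maximum, and apply (16) conditionally on $X$. The function $v\mapsto\mathbb E\Sigma(v+X)$ is uniformly continuous, so the two bounds agree as the partition is refined. Letting $L\to\infty$ and adding (14) with $v=0$ proves the lemma for $s>0$.

If $s=0$, we are in Case (a), where $a=1$ and $\iota=N+y$. A bound on $|\iota-\Gamma_T|$ then forces $\xi=u+m_0+o(1)$. After the same truncation, we may replace $\psi(\xi)$ by $\psi(u+m_0)+o(1)$ and apply (14) directly. ∎

## Appendix C: Proof of Lemma 7

In Case (a), $\alpha=0$ and $H=\omega m_0-\omega^2\mu/2=-B$.

In Case (b), $\mathbb E\psi(Z_0)$ is the relative entropy between two Gaussian laws. Since $m_0^2=\mu rt^2$,
$$
\mathbb E\psi(Z_0)=\tfrac r2(t^2-1)-\tfrac12\log(1-r).
$$
The function $j(y)=\mathbb E\log f(y-E)$ is the unique continuous periodic solution of $j'+j=\log f$. We claim that on $[0,h]$,
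$$
j(y)=\log c_0+\bar\alpha-\bar\alpha y+(1+\bar\alpha)(z-1+e^{-z}),\qquad z=(y-d)^+ .
$$
Differentiation shows that the right side solves the equation. By (1), it takes the same value at $0$ and at $h$. This proves the claim.

It follows that $j(y)+\alpha y\ge\log c_0+\bar\alpha$ on $[0,h]$, and by periodicity for all $y\ge0$. Equality holds on $[0,d]$, because $d>0$ implies $\bar\alpha=\alpha$. This proves the statements about $H$.

On the circle $\mathbb R/h\mathbb Z$, define $\pi_0=(f-f')/h$ in the sense of distributions. It has density $(1+\bar\alpha)f/h$ on $(0,d)$, vanishes on $(d,h)$, and has an atom at $0$ of mass
$$
\frac{c_0}{h}\big(e^{h-(1+\bar\alpha)d}-1\big).
$$
The atom is positive, since (1) gives $h-(1+\bar\alpha)d=(1+\bar\alpha)(1-e^{d-h})$. The total mass is the mean of $f$, which is one.

Finally, $v\mapsto J(y-v)$ is the periodic solution $F$ of $F-F'=h\delta_y$, where $\delta_y$ is the unit mass at $y$. Hence $f(v)=\int J(y-v)\,\pi_0(dy)$. ∎

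## Appendix D: Proof of Lemma 8

Stirling's formula gives $Q(n)=T^{-1/2}(g(\xi_n)+o(1))$ for bounded $\xi_n$. By (5) and Lemma 1(iii), it suffices to prove two bounds. The first is $D_\pi\le c/T$ everywhere. The second is
$$
D_\pi(n,w)\le(1+\delta+o(1))\,\tau_TT^{-1/2}\,g(\xi_n)\,e^{\psi(\xi_n)}f(w+bn)\tag{17}
$$
for bounded $\xi_n$ and $w-\Gamma_T$.

**When $s>0$.** The first bound is in Lemma 1(iii). For the second, sum (15) over the values $\iota\ge w$ with weights $e^{w-\iota}$, using (13) for the tail. This gives
$$
D_x(n,w)=\tau_TT^{-1/2}\big(g_u(\xi_n)\,J(y-w-bn)+o(1)\big).
$$

In Case (b), $u\to0$ and $g_0=ge^\psi$. So (17) follows from Lemma 7.

In Case (a), $y=-u\sqrt T$, and the periodic factor $J$ averages to one against the density of $u$. That density is at most $1+\delta$ times the $\mathcal N(\omega\mu-m_0,\mu r)$ density. Averaging $g_u$ over this Gaussian law gives the $\mathcal N(\omega\mu,\mu)$ density, which is $ge^\psi$. This proves (17).

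**When $s=0$.** Here $r=1$, $\iota=N+y$, and
$$
D_\pi(n,w)=\int\mathbb P_x\{N=n\}\,e^{w-n-y}\,\mathbf 1\{y\ge w-n\}\,\pi(dx).
$$
Both $\mathbb P_x\{N=n\}$ and the density of $y$ are $O(T^{-1/2})$, so $D_\pi\le c/T$.

Because of the exponential factor, only bounded values of $y-(w-n)$ contribute to leading order. For those values, $u=\xi_n-m_0+o(1)$ and $\mathbb P_x\{N=n\}=\tau_T(1+o(1))$. The density of $y$ there is at most $(1+\delta+o(1))\,T^{-1/2}g(\xi_n)e^{\psi(\xi_n)}$. Integrating over $y$ proves (17). ∎
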